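# An exponentially long-lived supersolid space-time crystal in a closed quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven Bose gas can form a space-time crystal, a density wave that repeats after two periods of the drive. Its stability has so far been explained with few-mode or mean-field models that include damping. Here, we prove stability under the exact many-body evolution of a closed gas in the thermodynamic limit. The system is a planar array of tunnel-coupled tubes with a modulated contact interaction, where each tube holds many atoms in a finite number of axial modes. We construct states in which Bose-Einstein condensation, a broken continuous translation symmetry, period doubling and superflow coexist for a time that is exponential in the drive frequency. The order survives small periodic perturbations of the Hamiltonian. The proof uses no disorder, no dissipation and no assumption of thermalization.

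---

Time crystals were introduced by Wilczek [1]. They are excluded in equilibrium [2], but a periodically driven system can break the discrete time symmetry of its drive [3]. Smits *et al.* [4] showed that the Faraday wave of a Bose-Einstein condensate [5] is ordered in both space and time. Their space-time crystal lasted for about 50 drive periods. They described it with a quadratic Hamiltonian and asked whether it is also a supersolid. Later experiments reached longer times and explained the saturation with a single damped mode [6]. Supersolid-like sound has since been observed in a driven gas [7], and a dissipative space-time supersolid has been found in a holographic model [8]. Quantum fluctuations have been studied for related time crystals in a single condensate [9]. These results leave open whether the order survives in a large closed system, where the drive can heat all other modes [10].

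The general answer to heating is prethermalization [11,12]. Its rigorous form assumes bounded local interactions, and for bosons it is replaced by statistical arguments [13]. It also takes as input that the effective Hamiltonian has an ordered thermal state. Yin and Lucas [14] recently proved robust order and metastability in gapless quantum magnets with a discrete symmetry, and named superfluids as an open case. A recent proof of condensation in the dilute hard-sphere gas [15] concerns equilibrium.

In this Letter, we prove that a Faraday space-time crystal persists for an exponentially long time under the full Schrödinger evolution, and that it is a supersolid during this time. To our knowledge this is the first proof that period doubling, crystalline order and condensation coexist robustly in a closed system with short-range interactions in the thermodynamic limit.

We consider parallel tubes on the sites $x$ of a periodic $L\times L$ lattice. Each tube has a periodic axial coordinate $z\in[0,2\pi)$, a field $\hat\psi_x(z)=\sum_{|m|\le M}\hat a_{x,m}e^{imz}$ and a density $\hat n_x=\hat\psi_x^\dagger\hat\psi_x$. With $\hbar=1$, the Hamiltonian is

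$$
\begin{aligned}
\hat H(t)={}&\sum_{x,m}\omega_0m^2\,\hat a^\dagger_{x,m}\hat a_{x,m}-J\sum_{\langle xx'\rangle,m}\big(\hat a^\dagger_{x,m}\hat a_{x',m}+\text{h.c.}\big)\\
&+\frac{1+2\kappa\cos\Omega t}{2\bar n}\sum_x\int_0^{2\pi}\frac{dz}{2\pi}\,\hat\psi_x^{\dagger2}\hat\psi_x^2+\hat H'(t).
\end{aligned}\tag{1}
$$

Here $\bar n$ sets the number of atoms per tube, the unit of energy is the mean-field energy, and $T_{\rm D}=2\pi/\Omega$.

The perturbation $\hat H'(t)$ is self-adjoint, continuous and $T_{\rm D}$-periodic. It respects lattice translations, axial translations and the inversion $z\to-z$. Within a tube or between neighboring tubes, it may contain any terms $\hat a^\dagger\hat a$ with coefficients bounded by $\gamma$. It may also contain any terms $\hat a^\dagger\hat a^\dagger\hat a\hat a$ that conserve the atom number of each tube, with coefficients bounded by $\gamma/\bar n$.

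The drive is tuned close to the creation of pairs with $m=\pm j$, for any fixed $j\ge1$ and $M\ge2j$. We fix the detuning $D=j^2\omega_0-\Omega/2$ in the interval $[0.2,1.7]$. The uniform condensate then loses stability at $\kappa_{\rm c}=1+D$. For small $\sigma=\kappa-\kappa_{\rm c}>0$, the time-averaged energy in the rotating frame has a local minimum (Lemma 1 below). In the laboratory frame it is the field

$$
\psi^\circ(z,t)=\sum_l c_l\,e^{iljz-il^2\Omega t/2},\qquad
|\psi^\circ|^2=1+4u\sin(\Omega t/2)\cos jz+O(u^2),\tag{2}
$$

with

$$
u^2=\frac{\sigma}{2\Gamma}+O(\sigma^2),\qquad \Gamma=\frac32-(1-D)^2-\frac{(1+D)^2}{1+4D}>0.\tag{3}
$$

It obeys $\psi^\circ(z,t+T_{\rm D})=\psi^\circ(z+\pi/j,t)$, which is the centered space-time lattice seen in Ref. [4]. Our main result is that the quantum field follows this pattern.

**Theorem.** *Fix $j$, $M$, $D$ and $\sigma$ as above, and $J>0$. There is $k_0>0$ such that for every $\alpha>0$ there are $c_*,\gamma_0,\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$ and*

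$$
t_*=e^{c_*/\eta},\qquad \Omega\ge1/\eta,\qquad \eta^{-2}\le\bar n\le t_*,\qquad \gamma\le\gamma_0 .
$$

*For all sufficiently large $L$ and every $k\in(2\pi/L)\mathbb Z^2$ with $|k|\le k_0$, there are an initial state and a real function $\vartheta(t)$ such that the Heisenberg operators satisfy*

$$
\langle\hat\Delta^\dagger\hat\Delta\rangle\le\alpha^2,\qquad \hat\Delta=\hat\psi_x(z,t)/\sqrt{\bar n}-e^{ik\cdot x+i\vartheta(t)}\psi^\circ(z,t),\tag{4}
$$

$$
\big\langle\big(\hat n_x(z,t)/\bar n-|\psi^\circ(z,t)|^2\big)^2\big\rangle\le\alpha^2\tag{5}
$$

*for all $x$, $z$ and $0\le t\le t_*$. If two times in this interval differ by a multiple of $2T_{\rm D}$, the corresponding values of $\langle\hat n_x(z,t)\rangle/\bar n$ differ by at most $1/t_*$.*

For example, $\bar n=\Omega^2$ gives a lifetime of at least $e^{c_*\Omega}$, independent of $L$.

To see the long-range order, take $\alpha\ll u^2$. The Cauchy-Schwarz inequality and Eq. (5) give

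$$
\langle\hat n_x(z,t)\hat n_{x'}(z',t')\rangle/\bar n^2=|\psi^\circ(z,t)|^2|\psi^\circ(z',t')|^2+O(\alpha)\tag{6}
$$

at every distance $|x-x'|$ and for all $t,t'\le t_*$. The density therefore has Bragg peaks at wavenumbers $\pm j$ and frequencies $\pm\Omega/2$, although the Hamiltonian is uniform in $z$ and has period $T_{\rm D}$. In the same way, Eq. (4) gives

$$
\langle\hat\psi_x^\dagger(z,t)\hat\psi_{x'}(z',t)\rangle/\bar n=e^{ik\cdot(x'-x)}\,\overline{\psi^\circ(z,t)}\,\psi^\circ(z',t)+O(\alpha).\tag{7}
$$

This is off-diagonal long-range order with a condensate fraction $1-O(\alpha)$. For neighboring tubes, Eq. (7) gives a current $2J\bar n\sum_l|c_l|^2\sin k_i$ in direction $i$, up to $O((\alpha+\gamma)\bar n)$. This current persists although no conservation law protects it. The crystal is thus a supersolid.

The mechanism is as follows. We write the density matrix as a mixture of coherent states [16] with weight $e^{-F/\eta}$. A joint Floquet-Magnus [12] and Wigner-Kirkwood [17] expansion gives a local function $F$ for which this mixture solves the von Neumann equation up to an exponentially small error. Near the pattern, $F$ is convex in the amplitudes and in the phase differences between tubes. The Brascamp-Lieb inequality [18] then controls both gapless modes and makes departures from the convex region exponentially rare. This treats an exponentially large block of tubes, and a light cone extends the result to any size, as for the false vacuum in Ref. [14]. Coherent states have been used before to carry classical order over to quantum spins, by means of reflection positivity [19]. A generic perturbation destroys reflection positivity but preserves convexity, which is why the present order is robust.

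Two further statements follow. First, the initial state is a mixture of coherent product states. By Markov's inequality, a product state drawn from it obeys Eqs. (4) and (5) with probability at least $1-2\alpha$, after averaging over $x$, $z$ and $t$ and replacing $\alpha^2$ by $\alpha$. Second, the period doubling does not rely on the axial symmetries. If a weak static potential pins the pattern, the theorem also holds for perturbations that break them.

The theorem has limits. The thermodynamic limit is taken in the number of tubes, at fixed $j$ and $M$. The interaction is weak compared with the axial level spacing, opposite to the regime of Ref. [4], and it changes sign during a cycle, as is possible near a Feshbach resonance [20]. The initial state is adapted to the Hamiltonian, and we do not prove that it forms from a uniform condensate. We also give no numerical values for the constants. There is no conflict with the Mermin-Wagner theorem, since the order is claimed for a finite time.

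In summary, a closed Bose gas with contact interactions supports a supersolid space-time crystal whose lifetime is exponentially long, uniformly in the number of tubes. The main open problems are the formation of this state and the limit of infinitely long tubes.

## Supplementary material

### Rotating frame

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $\eta$, $\Omega$, $\bar n$, $k$, $\hat H'$ or any lattice size. We write $C_\alpha$ when a constant depends on $\alpha$.

Put $h=1/\bar n$ and $\tau=\Omega t$, and substitute

$$
\hat a_{x,m}\to\hat a_{x,m}\,e^{ik\cdot x-i\mu t-im^2\tau/(2j^2)},\qquad \mu=1-2J(\cos k_1+\cos k_2).
$$

The Hamiltonian becomes $\bar n$ times a normal-ordered polynomial in $\phi=\sqrt h\,\hat a$ and its adjoint. Its coefficients are bounded by $C$ and have period $\mathcal T=4\pi j^2$ in $\tau$. The polynomial is invariant under lattice translations, under the inversion $I:\phi_m\to\phi_{-m}$, and under the group $G$ of maps

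$$
g(\theta):\phi_m\to e^{i(\theta^{1}+m\theta^{2})}\phi_m,\qquad\theta=(\theta^1,\theta^2)\in\mathbb R^2 .
$$

Since Eq. (1) has period $T_{\rm D}$, the shift $\tau\to\tau+4\pi$ acts on the polynomial as the substitution $Y:\phi_m\to e^{-2\pi im^2/j^2}\phi_m$.

The collision $(m+p,m+q)\to(m,m+p+q)$ acquires the phase $e^{i\tau pq/j^2}$. Up to terms of order $\gamma$, the time average of the polynomial is therefore

$$
\mathcal H_0=\sum_xV(\phi_x)+J\sum_{x,i}\Big[\cos k_i\,|\phi_{x+e_i}-\phi_x|^2+2\sin k_i\,{\rm Im}(\bar\phi_x\cdot\phi_{x+e_i})\Big],\tag{8}
$$

$$
V=\sum_m\Big(\frac{Dm^2}{j^2}-1\Big)|\phi_m|^2+|\phi|^4-\frac12\sum_m|\phi_m|^4+\frac\kappa2\sum_m\sum_{pq=\pm j^2}\bar\phi_m\bar\phi_{m+p+q}\phi_{m+p}\phi_{m+q}.\tag{9}
$$

### Determining the pattern

**Lemma 1.** *For small $\sigma>0$, $V$ has a critical point $\phi^\circ$ whose Hessian is positive definite transverse to its two-dimensional $G$-orbit. It is fixed by $I$ and $Y$, and it gives Eqs. (2) and (3).*

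*Proof.* Write $c_l=\phi_{lj}$ and fix the global phase by $c_0=\sqrt{1+\varrho}>0$. Put $c_1=i(u+v)$ and $c_{-1}=i(\bar u-\bar v)$. The quadratic part of $V$ at the uniform condensate is

$$
\tfrac12\varrho^2-2\sigma|u|^2+(4\kappa_{\rm c}+2\sigma)|v|^2+\sum_{|m|\ne0,j}(1+Dm^2/j^2)|\phi_m|^2 .
$$

At $\sigma=0$ it is positive definite in all variables except $u$. By the implicit function theorem these variables have a unique local minimizer, which is analytic in $(u,\bar u,\sigma)$ and of order $|u|^2$. Translation invariance makes the reduced energy a function of $|u|^2$ and $\sigma$.

Momentum conservation allows only $\varrho$ and $c_{\pm2}$ to couple linearly to terms quadratic in $u$. At $\sigma=0$ the terms that contribute at order $|u|^4$ are

$$
\tfrac12\varrho^2+2(1-D)\varrho|u|^2+3|u|^4+(1+4D)(|c_2|^2+|c_{-2}|^2)-2\kappa_{\rm c}{\rm Re}(\bar u^2c_2+u^2c_{-2}).
$$

Minimizing over $\varrho$ and $c_{\pm2}$ gives the reduced energy

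$$
-\tfrac12-2\sigma|u|^2+2\Gamma|u|^4+O(\sigma|u|^4+|u|^6).
$$

The function $\Gamma(D)$ is concave, with $\Gamma(0.2)=0.06$ and $\Gamma(1.7)>0.07$, so it is positive on the whole interval. There is thus a circle of minima, nondegenerate in the radial direction, with the radius given by Eq. (3).

Choose $u>0$. The inversion and the translation by $2\pi/j$ both fix $u$, so by uniqueness they fix $\phi^\circ$. Hence $\phi^\circ$ contains only modes with $m\in j\mathbb Z$, and $Y\phi^\circ=\phi^\circ$. Returning to the laboratory frame gives Eq. (2). ∎

### Coherent-state representation

We first work on a periodic $\ell\times\ell$ block with the same local terms in the rotating frame. We take

$$
\ell=\lceil t_*^{22}\rceil,\qquad r=\lfloor a/\eta\rfloor,
$$

where $a>0$ is a small constant and $r$ will be the order of an expansion. For small $\eta$ we have $1\ll r\ll\ell$.

Let $|\phi\rangle$ be the coherent state with $\sqrt h\,\hat a|\phi\rangle=\phi|\phi\rangle$. Define ${\rm Op}(P)=\int P(\phi)|\phi\rangle\langle\phi|\,d\phi$, with the measure normalized by ${\rm Op}(1)=1$. Then $\|{\rm Op}(P)\|_1\le\int|P|\,d\phi$. Integration by parts gives ${\rm Op}(f){\rm Op}(P)={\rm Op}(f\star P)$, where

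$$
f\star P=\sum_{\mathbf p}\frac{(-h)^{|\mathbf p|}}{\mathbf p!}\,\partial_{\bar\phi}^{\mathbf p}f\;\partial_\phi^{\mathbf p}P
$$

and $\mathbf p$ is a multi-index. This product is associative on polynomials, and $\overline{f\star P}=\bar P\star\bar f$.

The Hamiltonian is $h^{-1}{\rm Op}(\mathcal H)$, where the real polynomial $\mathcal H$ differs from the normal-ordered one by local terms of orders $h$ and $h^2$. The von Neumann equation reads

$$
\partial_tP=\mathcal LP,\qquad \mathcal LP=\{\mathcal H,P\}:=\frac{\mathcal H\star P-P\star\mathcal H}{ih}.\tag{10}
$$

Because $\mathcal H$ is at most quadratic in $\phi$ and in $\bar\phi$, the operator $\mathcal L$ is of second order. Equation (10) is exact for compactly supported $P$ of class $C^2$.

With $\lambda=h/\eta$, define

$$
\mathcal A[f,F]=e^{F/\eta}\big(f\star e^{-F/\eta}\big)=\sum_{\mathbf p}\frac{\lambda^{|\mathbf p|}}{\mathbf p!}\,\partial_{\bar\phi}^{\mathbf p}f\;(\partial_\phi F-\eta\partial_\phi)^{\mathbf p}1 .\tag{11}
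$$

For real $F$ we obtain

$$
(\partial_t-\mathcal L)e^{-F/\eta}=-\eta^{-1}\big(\Omega\,\partial_\tau F+\mathcal B[F]\big)e^{-F/\eta},\qquad \mathcal B[F]=\frac2\lambda{\rm Im}\,\mathcal A[\mathcal H,F].\tag{12}
$$

The term with $\mathbf p=0$ is real, so $\mathcal B$ is a polynomial in $\lambda$.

### Construction of the exponent

The hypotheses give $1/\Omega\le\eta$ and $\lambda\le\eta$. We expand in $\eta$ while holding the ratios $1/(\Omega\eta)$ and $\lambda/\eta$ fixed in $(0,1]$.

For a translation-invariant polynomial $f$, let $\|f\|$ be the sum of the moduli of its coefficients, divided by $\ell^2$. If $f$ has degree at most $Q$, translation invariance implies that any partial derivative of order $p\ge1$ has coefficient sum at most $Q^p\|f\|$. We say that $f$ has *size* $n$ if each monomial has degree at most $4n$ and is supported on a connected set of at most $n$ bonds.

**Lemma 2.** *There is a real formal series $\sum_n\eta^nF^{(n)}(\tau)$ with the symmetries of $\mathcal H$ and the following properties. The term $F^{(0)}$ is the time average of the normal-ordered polynomial. The term $F^{(n)}$ has size $n+1$, and $\|F^{(n)}\|\le C(Cr)^n$ for $n\le r$. For small $a$, the truncation $F=\sum_{n\le r}\eta^nF^{(n)}$ satisfies*

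$$
|\Omega\,\partial_\tau F+\mathcal B[F]|\le C\ell^2re^{-r}\quad\text{when all }|\phi_x|\le|\phi^\circ|+1.\tag{13}
$$

*Proof.* Let $K(\tau)=\sum_n\Omega^{-n}K_n(\tau)$ be the formal Floquet-Magnus Hamiltonian of $\mathcal H$ for the interval $[\tau,\tau+\mathcal T]$. By the explicit Magnus formula [21], $\mathcal TK_n$ is a sum over $(n+1)!$ permutations. Each summand is a time-ordered integral of an $n$-fold nested bracket of $\mathcal H$, with a real coefficient of modulus at most one. Changing the starting time conjugates the one-period propagator, so

$$
\partial_\tau K=\Omega^{-1}\{\mathcal H,K\}.\tag{14}
$$

Define a formal series $F_s$ for $0\le s\le1$ by

$$
\partial_sF_s=\mathcal A[K,F_s],\qquad F_0=0.\tag{15}
$$

Every factor of $F_s$ on the right comes with a factor $\lambda$. Equation (15) therefore determines each order in $\eta$ from lower orders, as a polynomial in $s$.

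Equation (15) says that $e^{-F_s/\eta}=\sum_n(-s/\eta)^nK^{\star n}/n!$ as a formal series in $s$ and $1/\Omega$. This series is real. It solves Eq. (10), by Eq. (14) and because $\partial_\tau$ and $\{\mathcal H,\cdot\}$ are derivations of $\star$. Hence $\partial_\tau F_s+\Omega^{-1}\mathcal B[F_s]=0$ at each order in $\eta$. We take $s=1$.

Each step respects the symmetries of $\mathcal H$, including the relation between $Y$ and the time shift. Each additional factor of $\mathcal H$ costs a factor $1/\Omega$ or $\lambda$ and shares a site with the previous factors. This gives the size of $F^{(n)}$.

For the norms, put $Q=4(r+2)$ and $\xi=c'/Q$ with a small constant $c'$. We estimate a series by replacing its coefficients by their norms and $\eta$ by $\xi$. A bracket with $\mathcal H$ then costs at most $C(Q+\xi^2Q^2)\le 2CQ$. Thus $\Omega^{-n}K_n$ is bounded by $C_0(C_0Q\xi)^n$ for $n\le r$, for some constant $C_0$.

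Suppose that $\sum_{n<n_0}\xi^n\sup_{s,\tau}\|F_s^{(n)}\|\le6C_0$, where $n_0\le r$. In Eq. (11), each operator $\partial_\phi F_s-\eta\partial_\phi$ either adds a factor $\partial_\phi F_s$ or differentiates one of at most $Q$ existing factors. It costs at most $6C_0Q+\xi Q^2\le(6C_0+1)Q$. Since $K_n$ has degree at most $4(n+1)$, the same sum taken through order $n_0$ is at most

$$
\sum_{n\le r}C_0(C_0Q\xi)^n\exp\big[4(n+1)(6C_0+1)Q\xi\big]\le2eC_0<6C_0,
$$

provided $4(6C_0+1)c'\le1$ and $eC_0c'\le1/2$. By induction, $\|F^{(n)}\|\le6C_0\xi^{-n}$ for $n\le r$.

For the truncated series, $\Omega\,\partial_\tau F$ cancels exactly the orders $n<r$ of $\mathcal B[F]$. By the same estimates, the order $n$ of $\mathcal B[F]$ has norm at most $CQ\xi^{-n}$ and degree at most $4(n+2)$. The remainder is therefore at most $C\ell^2r\sum_{n\ge r}(Cr\eta)^n$. For small $a$ this proves Eq. (13). ∎

### Fluctuations of amplitudes and phases

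Let $W$ be the real orthogonal complement of the tangent plane to the orbit $G\phi^\circ$ at $\phi^\circ$. Write

$$
\phi_x=g(\theta_x)(\phi^\circ+w_x),\qquad\theta_x\in\mathbb R^2,\quad w_x\in W.
$$

For small $w_x$ this is a local diffeomorphism with a smooth Jacobian $\mathcal J(w_x)>0$.

Let $\Theta$ be the average of $\theta_x$ over the block. Let the scalars $y_e$ consist of the components of $\theta_{x+e_i}-\theta_x$ and the values at each $w_x$ of a finite spanning set of linear forms on $W$. We choose this set invariant under the finite group generated by $I$ and $Y$. Then $(\Theta,y)$ are linear coordinates, with $y$ ranging over a subspace of dimension at most $C\ell^2$. Every $G$-invariant function depends on $y$ alone.

The point $y=0$ is critical for $\mathcal H_0$, because the first variation of the current term in Eq. (8) sums to zero. For $k=0$, the on-site terms control $w_x$ by Lemma 1, and the tunneling controls the differences of $\theta_x$. The Hessian in $y$ is therefore at least $c$. All terms are smooth local functions of $y$. We can thus fix $b,k_0>0$ such that the Hessian is at least $c/2$ for $|k|\le k_0$ on the box $|y_e|\le5b$.

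A $G$-invariant monomial of size $n$ is a polynomial in $w$ times $\exp(i\sum_xq_x\cdot\theta_x)$, with $\sum_xq_x=0$ and $\sum_x|q_x|\le Cn$. Express the phase through differences along a spanning tree of its supporting bonds. The monomial then depends on at most $Cn$ variables $y_e$, and its first two derivatives are bounded by $C^n$ on the box. Summing with the bounds of Lemma 2 gives, for small $a$,

$$
|\partial_e(F-\mathcal H_0)|+\sum_{e'}|\partial_e\partial_{e'}(F-\mathcal H_0)|\le C\delta,\qquad\delta=\gamma_0+a.\tag{16}
$$

We confine $y$ to the box with

$$
\chi=\prod_e\chi_0(y_e),\qquad \chi_0(s)=\Big[1-\Big(\frac{|s|-3b}{2b}\Big)_+^3\Big]_+^3 .
$$

The function $\chi_0$ is $C^2$ and log-concave. It equals one on $[-3b,3b]$ and obeys $(\chi_0')^2\le C\chi_0$. Let $\mathbb E$ denote the expectation in the probability measure

$$
\nu_t(dy)=Z_t^{-1}\,\chi\,e^{-F/\eta}\prod_x\mathcal J(w_x)\,dy .
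$$

**Lemma 3.** *For small $\delta$ and small $\eta\le\delta$, uniformly in $t$,*

$$
{\rm Var}\,A\le C\eta\,\mathbb E\sum_e|\partial_eA|^2\quad\text{for smooth }A,\tag{17}
$$

$$
\mathbb E\,y_e^2\le C(\eta+\delta^2),\qquad\mathbb E|\theta_x-\Theta|^2\le C\eta\log\ell,\tag{18}
$$

$$
\mathbb E\big[\mathbf 1_{|y_e|>3b}/\chi_0(y_e)\big]\le Ce^{-c/\eta}.\tag{19}
$$

*Proof.* Write $\nu_t=e^{-U}dy$. By Eq. (16), the Hessian of $U$ is at least $c/\eta$ on a convex domain. The Brascamp-Lieb inequality [18] states that ${\rm Var}\,A\le\mathbb E[\nabla A\cdot(U'')^{-1}\nabla A]$ for strictly convex $U$. This gives Eq. (17).

Equation (16) also gives $|\nabla U(0)|\le C\delta\ell/\eta$. By integration by parts, $\mathbb E[y\cdot\nabla U]$ equals the dimension, so

$$
C\ell^2\ge\mathbb E[y\cdot\nabla U]\ge\frac c\eta\,\mathbb E|y|^2-\frac{C\delta\ell}\eta\,\mathbb E|y| .
$$

With translation invariance this proves the first bound of Eq. (18).

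Translation invariance also gives $\mathbb E(\theta_x-\Theta)=0$. By Eq. (17), the variance of $\theta_x-\Theta$ is at most $C\eta$ times the diagonal of the inverse lattice Laplacian on functions of mean zero. That diagonal is at most $C\ell^{-2}\sum_{q\neq0}|q|^{-2}\le C\log\ell$, where $q$ runs over the lattice momenta. This proves the second bound.

Equation (17) holds equally after tilting $\nu_t$ by $e^{sy_e}$. Integrating it twice in $s$ gives $\mathbb Ee^{s(y_e-\mathbb Ey_e)}\le e^{C\eta s^2}$. Since $|\mathbb Ey_e|\le b/2$, it follows that $\nu_t(|y_e|\ge b)\le2e^{-c/\eta}$.

Now divide $\nu_t$ by $\chi_0(y_e)$ inside the box, without renormalizing. The result is log-concave, and so is its marginal in $y_e$ by Prékopa's theorem [22]. The masses $m_p$ that this marginal gives to the intervals $[(2p-1)b,(2p+1)b]$ therefore obey $m_{\pm2}\le m_{\pm1}^2/m_0$. The three central masses equal those of $\nu_t$. The left side of Eq. (19) is $m_2+m_{-2}$, and the bound follows. ∎

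### Evolution of a block

Choose a smooth probability density $f$ on $\mathbb R^2$ supported in a disk of small radius $b_0$ about the origin. For a path $\Theta_t$ to be specified, put

$$
P_t=Z_t^{-1}f(\Theta-\Theta_t)\,\chi\,e^{-F/\eta}.
$$

Summing $P_t$ over the finitely many preimages of $\phi$ gives a compactly supported $C^2$ function of $\phi$. Up to a fixed normalization, it represents the density matrix

$$
\tilde\rho(t)=\int f(\Theta-\Theta_t)\,|\phi\rangle\langle\phi|\;d\Theta\,\nu_t(dy).
$$

The summation commutes with $\mathcal L$ and does not increase $L^1$ norms, so we may calculate in the variables $(\theta,w)$.

**Lemma 4.** *For small $c_*$ there is a path with $\Theta_t^2=0$ such that the exact evolution $\rho(t)$ of $\tilde\rho(0)$ on the block obeys*

$$
\|\rho(t)-\tilde\rho(t)\|_1\le C_\alpha t/\ell .
$$

*Proof.* In the variables $(\theta,w)$ we have $\mathcal L=\sum_iv_i\partial_i+h\sum_{i,i'}d_{ii'}\partial_i\partial_{i'}$, with $d$ symmetric. By $G$-invariance, the coefficients are smooth local functions of $y$. They are bounded on the box together with their derivatives, and $d$ couples only equal or neighboring tubes.

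Leave aside the derivative of $Z_t$. The other terms of $(\partial_t-\mathcal L)P_t$ are of four kinds, and we bound each in $L^1$.

(i) The terms with no derivative on $f$ or $\chi$ contribute at most $C\ell^2r\eta^{-1}e^{-r}$, by Eqs. (12) and (13).

(ii) Consider the terms with a derivative on $\chi$. We use $h/\eta\le1$, $|\partial_iF|\le C$ and $(\chi_0')^2\le C\chi_0$. Products of two logarithmic derivatives of $\chi_0$ involve nearby variables only and are bounded by the sum of their squares. Relative to $d\Theta\,\nu_t$, these terms are thus at most

$$
C(f+|\nabla f|)\sum_e\mathbf 1_{|y_e|>3b}/\chi_0(y_e).
$$

By Eq. (19) they contribute at most $C_\alpha\ell^2e^{-c/\eta}$.

(iii) Since $\partial_{\theta_x}f=\ell^{-2}\nabla f$, the terms with two derivatives on $f$ contribute at most $C_\alpha\ell^{-2}$.

(iv) The remaining terms equal $-(\dot\Theta_t+A)\cdot\nabla f$ relative to $d\Theta\,\nu_t$, where

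$$
A=\ell^{-2}\sum_x\Big(v_{\theta_x}-2\lambda\sum_id_{\theta_x,i}\,\partial_iF\Big).
$$

Choose $\Theta_0=0$ and $\dot\Theta_t=-\mathbb EA$. The second component of $A$ is odd under $I$ and $\nu_t$ is invariant, so $\Theta_t^2=0$. Equation (16) gives $|\partial_eA|\le C\ell^{-2}$, and Eq. (17) then gives ${\rm Var}\,A\le C\ell^{-2}$. These terms contribute at most $C_\alpha/\ell$.

Both $\partial_tP_t$ and $\mathcal LP_t$ have integral zero, so $|\dot Z_t/Z_t|$ is at most the sum of the four contributions. Because $\ell\le2e^{22c_*/\eta}$, the total is at most $C_\alpha/\ell$ when $c_*$ is small compared with $a$ and $c$. Duhamel's formula and the unitary invariance of the trace norm complete the proof. ∎

The state $\tilde\rho(t)$ has two further properties. First, Eq. (18) shows that its coherent amplitudes satisfy

$$
\int|\phi_x-e^{i\Theta_t^1}\phi^\circ|^2f\,d\Theta\,d\nu_t\le C(b_0^2+c_*+\eta+\delta^2).\tag{20}
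$$

Second, the shift $\tau\to\tau+4\pi$ transforms $\nu_t$ by $w\to Y^{-1}w$. Returning to the laboratory frame supplies a compensating factor $Y$. In that frame, $\tilde\rho(t+2T_{\rm D})$ and $\tilde\rho(t)$ therefore differ only by a global phase rotation, and their densities are equal.

### Propagation of disturbances

We need only a crude polynomial light cone. The argument below follows the weighted-number and truncation methods of Ref. [23]. We include it because our tubes have several modes. Let $\hat N_x$ be the atom number in tube $x$. The total number is conserved, so operator identities can be read in its finite-dimensional sectors.

**Lemma 5.** *Consider two periodic lattices with the same local terms, each starting in a mixture of coherent states with $|\phi_x|\le C$. In both systems, for $t\le t_*$,*

$$
\big\langle\exp[c\hat N_x/(\bar nt_*^2)]\big\rangle\le C.\tag{21}
$$

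*If the Hamiltonians and the initial reduced states agree within distance $2t_*^{10}$ of $x$, the reduced states of tube $x$ differ in trace norm by at most $Ce^{-ct_*}$ for $t\le t_*$.*

*Proof.* Let $\hat S=\sum_{x'}s_{x'}\hat N_{x'}$, with

$$
s_{x'}=(\bar nt_*^2)^{-1}e^{-(|x'-x|+Bt)/t_*}.
$$

Only the tunneling fails to commute with $\hat S$. In $e^{-\hat S/2}\,i[\hat H,e^{\hat S}]\,e^{-\hat S/2}$, a term $\hat a_{x'}^\dagger\hat a_{x''}$ is multiplied by $-2i\sinh[(s_{x'}-s_{x''})/2]$. This operator is therefore at most $C\hat S/t_*$. Since $\partial_t\hat S=-B\hat S/t_*$, the expectation $\langle e^{\hat S}\rangle$ does not increase when $B\ge C$. In a coherent state its initial value is $\exp[\sum_{x'}(e^{s_{x'}}-1)\bar n|\phi_{x'}|^2]\le C$. This proves Eq. (21).

Each bond term commutes with $\hat N_{x'}+\hat N_{x''}$ and is bounded by a constant times its square. On every bond touching the ball of radius $R=t_*^{10}$ about $x$, multiply the term by the projector onto $\hat N_{x'}+\hat N_{x''}\le t_*^4$. Because $\bar n\le t_*$, Eq. (21) shows that each removed part, applied to $\rho(t)^{1/2}$, has Hilbert-Schmidt norm at most $Ce^{-ct_*}$. The number of such bonds and the time are polynomial in $t_*$. By Duhamel's formula, the truncation changes the state by at most $Ce^{-ct_*}$ in trace norm.

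The truncated bonds have norm at most $E=Ct_*^8$. The Lieb-Robinson bound [24] allows arbitrary on-site terms. It shows that the evolution of a bounded operator $O$ on tube $x$ differs from its evolution inside the ball by at most $C\|O\|REt\,e^{CEt-R}$. This is at most $C\|O\|e^{-ct_*}$. Inside the ball the two systems coincide. ∎

### Thermodynamic limit

*Proof of the theorem.* Let $L\ge\ell^2$. Place $\lfloor L/\ell\rfloor^2$ disjoint blocks in the lattice and prepare each in $\tilde\rho(0)$. Prepare the remaining tubes in $|\phi^\circ\rangle$. Finally, average this state over all lattice translations in the rotating frame.

In this average, a given tube lies outside all blocks, or within $2t_*^{10}+1$ of a block boundary, with probability at most $Ct_*^{-12}$. Otherwise Lemma 5 compares its evolution with that on a periodic block, and Lemma 4 compares the latter with $\tilde\rho(t)$. For $t\le t_*$, the exact state of any tube is thus within $C_\alpha t_*^{-12}$ in trace norm of the one-tube marginal of $\tilde\rho(t)$.

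The observables $O$ in the theorem are self-adjoint polynomials of degree at most four in $\sqrt h\,\hat a_x$ and its adjoint. By Eq. (21) and the boundedness of the coherent amplitudes, $\langle O^2\rangle\le Ct_*^8$ in both states. The Cauchy-Schwarz inequality, applied to the two spectral distributions of $O$, shows that the expectations differ by at most

$$
C_\alpha\big(t_*^{8}\,t_*^{-12}\big)^{1/2}=C_\alpha t_*^{-2}.\tag{22}
$$

In $\tilde\rho(t)$, normal-ordered observables are evaluated at the coherent amplitudes, and normal ordering of $(\hat n_x/\bar n)^2$ costs $O(h)$. Take $\vartheta(t)=\Theta_t^1-\mu t$. By Eqs. (20) and (22), the left sides of Eqs. (4) and (5) are at most

$$
C(b_0^2+c_*+\eta+\delta^2)+C_\alpha t_*^{-2}.
$$

We choose $\gamma_0$, $a$ and $b_0$ small, then $c_*$, and finally $\eta_0$, so that this is at most $\alpha^2$. The density of $\tilde\rho(t)$ has period $2T_{\rm D}$, so Eq. (22) also gives the last statement of the theorem. ∎

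### Pinned crystal

Add a static potential $-v_0\cos2jz$ to Eq. (1), with a small fixed $v_0>0$. Its time average adds $-v_0{\rm Re}(\bar c_1c_{-1})$ to $V$. On the circle of translates of $\phi^\circ$ this term equals $-v_0|c_1|^2\cos(2j\theta^2)$, which has a nondegenerate minimum at $\theta^2=0$.

Eliminating the transverse variables as in Lemma 1 gives a nearby minimum of $V$ whose only zero mode is the global phase. By local uniqueness it is fixed by the translation over $2\pi/j$, and hence by $Y$. Its laboratory field is still a sum of the form in Eq. (2), with slightly changed coefficients.

All later steps apply with $G$ reduced to the global phase and $\theta_x\in\mathbb R$. The inversion was used only to exclude a drift of $\Theta^2$, and that variable is now absent. The theorem therefore holds for the pinned pattern, with constants that depend on $v_0$, without any axial symmetry of $\hat H'$.
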